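\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ini}{\operatorname{in}}

\title{Quadrics for Spinor-Helicity Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
El Maazouz, Pfister and Sturmfels found a quadratic Gr\"obner basis for the
ideal of every spinor-helicity variety, and they showed that Pl\"ucker
relations and momentum conservation generate this ideal. We give a short,
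self-contained proof of both theorems. All the quadrics we need come from
deleting columns of two matrices and applying the Cauchy--Binet formula.
\end{abstract}

\section{Introduction}

Suppose that two $k\times n$ matrices $\lambda$ and $\tilde\lambda$ satisfy
$\rank(\lambda\tilde\lambda^T)\le r$. Which polynomial relations hold among
their maximal minors? We write $\langle I\rangle$ and $[I]$ for the minors of
$\lambda$ and $\tilde\lambda$ with column set $I$, and we call these
\emph{angle brackets} and \emph{square brackets}. In particle physics one has
$k=2$ and $r=0$, the columns stand for massless particles, and
$\lambda\tilde\lambda^T=0$ says that their momenta add up to zero.

\begin{example}[$k=2,n=5,r=0$]\label{ex:intro}
Put $s_{ij}=\langle ij\rangle[ij]$. Delete the first column from both
matrices. This changes $\lambda\tilde\lambda^T=0$ by a matrix of rank at most
one, so the new product still has determinant zero. By the Cauchy--Binet
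formula,
\[
s_{23}+s_{24}+s_{25}+s_{34}+s_{35}+s_{45}\,=\,0 .
\]
Thus $\langle23\rangle[23]$ can be traded for products with larger indices.
We shall obtain all our quadrics in this way, including those for the
Grassmannian itself.
\end{example}

Fix integers with $1\le k<n$, $\,0\le r\le k$ and $2k\le n+r$. Let $V$ and $W$
be the row spaces of $\lambda$ and $\tilde\lambda$. The rank of
$\lambda\tilde\lambda^T$ is the dimension of $V/(V\cap W^\perp)$. The
\emph{spinor-helicity variety} is
\[
\SH(k,n,r)\,=\,\bigl\{\,(V,W)\in\Gr(k,n)\times\Gr(k,n)\;:\;
\dim V/(V\cap W^\perp)\le r\,\bigr\}.
\]
Its bihomogeneous ideal $I_{k,n,r}$ lies in the polynomial ring $R$ over $\CC$
whose variables are the $2\binom nk$ brackets.

El Maazouz, Pfister and Sturmfels proved two theorems about this ideal. The
first \cite[Theorem 2.7]{EPS} gives a quadratic Gr\"obner basis. Its proof
builds on the straightening laws for Grassmannians \cite[\S3.1]{AIT} and flag
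varieties \cite[Chapter 14]{CCA}. The latter is quoted for $r=0$ and adapted to
skew tableaux for $r\ge1$. The second \cite[Theorem 3.4]{EPS} says that the
bilinear generators can be taken to be the entries of a matrix $PQ^T$. Its
proof counts tableaux with Pieri's rule and the hook-content formula, and it
then shows that the entries are linearly independent, using a sign analysis and
the ranks of inclusion matrices from the theory of Johnson graphs.

Our proof treats all $r$ and all pairs of brackets at once. It assumes no
straightening law and counts nothing. We use only Laplace expansion, the
Cauchy--Binet formula, and the following two basic facts. The monomials outside
an initial ideal form a basis of the quotient ring. If a subspace
$U\subseteq\CC^n$ has Pl\"ucker coordinates $u_H$, then $U^\perp$ has Pl\"ucker
coordinates
\begin{equation}\label{eq:dual}
q_J\,=\,(-1)^{\Sigma J}\,u_{J^c},
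\end{equation}
where $J^c$ is the complement of $J$ in $\{1,\dots,n\}$ and $\Sigma J$ is the
sum of the elements of $J$.

Several ingredients have earlier sources. The matrix $\mathbf x$ below and the
description of the poset in Lemma~\ref{lem:order} are from
\cite[Section 2]{EPS}. The effect of deleting a column on the rank is used, for
another purpose, in \cite[Section 4]{EPS}. Proposition~\ref{prop:chains} adapts
the classical independence proof of standard monomial theory, which restricts
to a Schubert variety and cancels the smallest factor; see \cite{Hod} and
\cite[Chapter 13]{Pro}. The quadrics in Lemma~\ref{lem:exchange} are a form of
the classical shuffle relations, which also occur in \cite{EPS}. What we add is
their derivation from the rank condition, and this makes the second theorem
almost immediate. Closely related bilinear algebra appears in two other places.
Kim and Rhoades \cite{KR} give a monomial basis for an exterior algebra modulo
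$\sum\theta_i\xi_i$, which corresponds to bidegree $(1,1)$ for $r=0$. Our
relations among the products $\langle I\rangle[I]$ correspond to the elementary
symmetric polynomials in the Gr\"obner bases of Jonsson Kling et al.~\cite{JLMOS}.

The paper has two further sections. Section~\ref{sec2} proves the Gr\"obner
basis theorem, and Section~\ref{sec3} deduces the theorem on $PQ^T$.

\section{Staircases and Deleted Columns}\label{sec2}

Subsets of $\{1,\dots,n\}$ are listed increasingly, as in
$I=\{i_1<i_2<\cdots\}$. Subsets of equal size are compared entry by entry.
Passing to complements reverses this order. The poset $\Pcal=\Pcal_{k,n,r}$ on
the brackets is generated by the relations
\begin{equation}\label{eq:poset}
\begin{aligned}
&\langle I\rangle\le\langle I'\rangle\ \text{ if }\ I\le I',\qquad\qquad
[J]\le[J']\ \text{ if }\ J\ge J',\\
&[J]\le\langle I\rangle\ \text{ if }\ I\cap J=\{1,\dots,r\}
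\ \text{ and }\ I\cup J=\{1,\dots,2k-r\}.
\end{aligned}
\end{equation}
A \emph{chain monomial} is a product $\alpha_1\alpha_2\cdots\alpha_d$ with
$\alpha_1\le\alpha_2\le\cdots\le\alpha_d$ in $\Pcal$. Each linear extension of
$\Pcal$ defines a reverse lexicographic term order on $R$. Of two monomials of
equal degree, the smaller one has the higher exponent at the earliest variable
where they differ.

\begin{theorem}[{\cite[Theorem 2.7]{EPS}}]\label{thm:main}
The ideal $I_{k,n,r}$ is prime, and it has a minimal generating set of quadrics
that is a Gr\"obner basis for the reverse lexicographic order of every linear
extension of $\Pcal$. For each of these orders, the products of two
incomparable brackets generate the initial ideal.
\end{theorem}

We begin by realizing all brackets as minors of one matrix. Let
$m=n-k+r\ge k$, let $\mathbf x$ be an $m\times n$ matrix of unknowns, and let
$y$ be one more unknown. Define $\phi:R\to\CC[\mathbf x,y]$ by
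\[
\phi\langle I\rangle=\det\mathbf x_{\{1,\dots,k\},\,I}
\qquad\text{and}\qquad
\phi[J]=(-1)^{\Sigma J}\,y\,\det\mathbf x_{\{r+1,\dots,m\},\,J^c}.
\]
Suppose that $\mathbf x$ has full rank and $y\ne0$. By \eqref{eq:dual}, these
are the brackets of the pair $(V,W)$ where $V$ is spanned by the first $k$ rows
and $W^\perp$ by the last $n-k$ rows. The two blocks share $k-r$ rows, so this
pair is in $\SH(k,n,r)$. Hence $I_{k,n,r}\subseteq\ker\phi$. The ideal
$\ker\phi$ is prime. It is also bihomogeneous, because the degrees in
$\mathbf x$ and in $y$ determine the bidegree.

By the \emph{rows} and \emph{columns} of a bracket $\alpha$ we mean those of its
minor in $\mathbf x$. For a row $b$ of $\alpha$, let $\alpha(b)$ be the column
in which the diagonal of that minor meets row $b$.

\begin{lemma}\label{lem:order}
An angle bracket is never below a square bracket. For all other pairs,
$\alpha\le\beta$ holds if and only if $\alpha(b)\le\beta(b)$ for each common
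row $b$.
\end{lemma}

\begin{proof}
Only the case $\alpha=[J]$, $\beta=\langle I\rangle$ needs an argument. With
$H=J^c$, the condition reads $h_a\le i_{r+a}$ for $a=1,\dots,k-r$. It holds with
equality for the mixed pairs in \eqref{eq:poset}, and it persists when $\alpha$
is lowered or $\beta$ is raised. Conversely, assume the condition. The numbers
$c_a=\min(i_{r+a},k+a)$ increase strictly, and so they form a $(k-r)$-subset $C$
of $\{r+1,\dots,2k-r\}$. Put $I_0=\{1,\dots,r\}\cup C$ and
$J_0=\{1,\dots,2k-r\}\setminus C$. Then $I_0\le I$. The $a$th element of
$J_0^c$ is $c_a$ for $a\le k-r$, and it is $k+a$ otherwise. Since $h_a\le k+a$
for all $a$, we get $H\le J_0^c$. Hence
$[J]\le[J_0]\le\langle I_0\rangle\le\langle I\rangle$.
\end{proof}

\begin{proposition}\label{prop:chains}
Fix any linear extension of $\Pcal$. No chain monomial is the initial monomial
of a form in $\ker\phi$.
\end{proposition}

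\begin{proof}
The \emph{staircase} of a bracket $\alpha$ is the linear space $X_\alpha$ of all
$(\mathbf x,y)$ such that $x_{bc}=0$ whenever $b$ is a row of $\alpha$ and
$c<\alpha(b)$. If $\alpha$ is an angle bracket, we also require that $y$ and the
rows $k+1,\dots,m$ vanish. Staircases have three properties:
\begin{itemize}
\item[(a)] If $\alpha\le\beta$ then $X_\beta\subseteq X_\alpha$. This is clear
from Lemma~\ref{lem:order}.
\item[(b)] $\phi(\alpha)$ is not identically zero on $X_\alpha$. Indeed, its
minor becomes triangular, with free entries on the diagonal.
\item[(c)] If $\beta\not\ge\alpha$ then $\phi(\beta)$ vanishes on $X_\alpha$.
If $\alpha$ is an angle bracket and $\beta$ is a square bracket, this holds
because $y=0$. Otherwise $\beta(b)<\alpha(b)$ in some common row $b$, and all
later rows of $\beta$ are rows of $\alpha$. In the minor of $\beta$, the block
with upper right corner at the diagonal position $(b,\beta(b))$ is then zero,
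so the minor vanishes.
\end{itemize}

Let $f$ be a form with $\ini(f)=\alpha_1\cdots\alpha_d$, where
$\alpha_1\le\cdots\le\alpha_d$. We show by induction on $d\ge1$ that $\phi(f)$
is not identically zero on $X_{\alpha_1}$. Write $f=\alpha_1g+h$, where no term
of $h$ is divisible by $\alpha_1$. Each term of $h$ is smaller than $\ini(f)$,
so it contains a variable that comes before $\alpha_1$ in the linear extension.
By (c), $\phi(h)$ vanishes on $X_{\alpha_1}$. Next, we have
$\ini(g)=\alpha_2\cdots\alpha_d$. So either $g$ is a nonzero constant, or
$\phi(g)$ is nonzero on $X_{\alpha_2}\subseteq X_{\alpha_1}$ by induction and
(a). By (b), the restriction of $\phi(f)$ to the linear space $X_{\alpha_1}$ is
a product of two nonzero polynomials.
\end{proof}

We now generalize Example~\ref{ex:intro}. Let $\lambda$ and $\mu$ be any two
matrices with $n$ columns and linearly independent rows. We view their maximal
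minors $p$ and $q$ as alternating functions of a sequence of column indices.
Let $C$ and $D$ be index sequences that are $s$ entries too short for $p$ and
$q$, respectively. For $B\subseteq\{1,\dots,n\}$, put
\[
F_s(C,D,B)\,=\sum_{|L|=s,\ L\cap B=\emptyset}p_{CL}\,q_{DL},
\]
where juxtaposition denotes concatenation. Then
\begin{equation}\label{eq:delete}
F_s(C,D,B)=0\qquad\text{whenever}\qquad s>\rank(\lambda\mu^T)+|B|.
\end{equation}
To see this, delete the columns $B$ to get $\lambda'$ and $\mu'$. Each deletion
changes the product by a matrix of rank at most one, so $\lambda'\mu'^{\,T}$ has
rank less than $s$. Expand $p_{CL}$ and $q_{DL}$ along the columns $L$. The
cofactors do not depend on $L$. Hence, by Cauchy--Binet, $F_s(C,D,B)$ is a
linear combination of $s\times s$ minors of $\lambda'\mu'^{\,T}$. These are all
zero.

\begin{lemma}\label{lem:exchange}
Let $E,U\subseteq\CC^n$ be subspaces with $\dim E/(E\cap U)\le\rho$ and with
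Pl\"ucker coordinates $p_I$ and $u_H$. If $i_{\rho+a}<h_a$ for some $a$, then
\[
p_I\,u_H\,=\,\sum\pm\,p_{I'}\,u_{H'}\qquad\text{with $H'<H$ in every term}.
\]
The signs and index sets on the right depend only on $I,H,\rho$ and $a$.
\end{lemma}

\begin{proof}
Let $\lambda$ and $\mu$ have row spaces $E$ and $U^\perp$. Then
$\rank(\lambda\mu^T)\le\rho$, and we may assume that the minors $q$ of $\mu$ are
given by \eqref{eq:dual}. Put $J=H^c$ and $t=i_{\rho+a}$, and let
\[
A=\{c\in I\setminus H: c\le t\}\qquad\text{and}\qquad
B=\{c\in H\setminus I: c\le t\}.
\]
The set $I$ has $\rho+a$ elements up to $t$, while $H$ has fewer than $a$. Hence
$|A|>\rho+|B|$, and \eqref{eq:delete} gives
\begin{equation}\label{eq:quadric}
F_{|A|}(I\setminus A,\,J\setminus A,\,B)\,=\,0 .
\end{equation}
Each index $c\le t$ outside $A$ lies in $I\setminus A$, in $J\setminus A$, or in
$B$. So only sets $L\subseteq A\cup\{t+1,\dots,n\}$ contribute to this sum. The
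term $L=A$ is $\pm p_Iu_H$. In any other nonzero term, $J'=(J\setminus A)\cup L$
arises from $J$ by replacing some elements with larger ones. Thus $J'>J$, and
its complement $H'$ satisfies $H'<H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\SH(k,n,r)$, each bracket equals, up to a fixed sign, the Pl\"ucker
coordinate of $V$ or of $W^\perp$ that is indexed by its columns. First take a
linear extension that lists all square brackets before all angle brackets. Let
$\alpha$ and $\beta$ be incomparable, with $\beta$ the earlier one. By
Lemma~\ref{lem:order}, we have $\alpha(b)<\beta(b)$ in a common row $b$. This is
the hypothesis of Lemma~\ref{lem:exchange} for the columns $I$ of $\alpha$ and
$H$ of $\beta$, where $(E,U,\rho)$ is $(V,V,0)$, $(W^\perp,W^\perp,0)$ or
$(V,W^\perp,r)$, according to the types of the two brackets. We obtain a quadric
\begin{equation}\label{eq:straight}
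\alpha\beta-\sum\pm\,\alpha'\beta'\ \in\ I_{k,n,r}
\qquad\text{with $\beta'<\beta$ in every term}.
\end{equation}
Each $\beta'$ comes before both $\alpha$ and $\beta$, so the initial monomial is
$\alpha\beta$.

Let $G$ be the ideal generated by these quadrics. Every monomial outside
$\ini(G)$ is a chain monomial, so the chain monomials span $R/G$. By
Proposition~\ref{prop:chains}, they are linearly independent modulo $\ker\phi$.
Since $G\subseteq I_{k,n,r}\subseteq\ker\phi$, these three ideals coincide. In
particular, $I_{k,n,r}$ is prime, and the chain monomials are a basis of
$R/I_{k,n,r}$.

Now take an arbitrary linear extension. The monomials outside $\ini(I_{k,n,r})$
also form a basis, and by Proposition~\ref{prop:chains} they include the chain
monomials. So the two bases are equal, which means that the incomparable
products $\alpha\beta$ generate the initial ideal. The reduced Gr\"obner basis
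consists of the differences between each such $\alpha\beta$ and its expansion in
chain monomials. These quadrics do not depend on the linear extension. They are
linearly independent, and hence they generate $I_{k,n,r}$ minimally.
\end{proof}

\begin{example}[$k=2,n=5,r=0$]
For the incomparable pair $\langle23\rangle,[23]$ we have $a=2$, $A=\{2,3\}$ and
$B=\{1\}$, and \eqref{eq:quadric} is the relation in Example~\ref{ex:intro}. For
the pair $\langle12\rangle,[12]$, the choice $a=1$ gives
$s_{12}+s_{23}+s_{24}+s_{25}$. If the linear extension starts with
$[45],[35],[34],\langle12\rangle$, then $s_{12}$ is the \emph{smallest} term of
this quadric. So a shuffle relation need not have the desired initial monomial
for every linear extension, and the last paragraph of the proof is needed. The
reduced Gr\"obner basis contains $s_{12}-s_{34}-s_{35}-s_{45}$ instead.
\end{example}

\begin{remark}[Conventions]
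Exchanging the two types of brackets preserves $I_{k,n,r}$ and reverses $\Pcal$.
Hence Theorem~\ref{thm:main} also holds if linear extensions are read from the
top. In \cite{EPS}, the ideal is introduced as the kernel of $\phi$ at $y=1$.
This is the same ideal whenever some row of $\mathbf x$ belongs to only one type
of bracket, since the row degrees then determine the bidegree. In the one
remaining case $r=0$, $n=2k$, the unknown $y$ is needed to keep the kernel
bihomogeneous.
\end{remark}

\section{Momentum Conservation Relations}\label{sec3}

Let $P$ and $Q$ be the matrices with entries $\langle CL\rangle$ and $[CL]$.
Here the row index $C$ is a subset of size $k-r-1$, the column index $L$ is a
subset of size $r+1$, and brackets are alternating in their indices. For $r=k$
these matrices are empty. From now on we regard $F_s(C,D,B)$ as an element of
$R$, with angle brackets in place of $p$ and square brackets in place of $q$.
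The entries of $PQ^T$ are then the quadrics $F_{r+1}(C,D,\emptyset)$.

\begin{theorem}[{\cite[Theorem 3.4]{EPS}}]\label{thm:PQ}
The ideal $I_{k,n,r}$ is generated by the ideals of the two Grassmannians
together with the entries of $PQ^T$.
\end{theorem}

\begin{proof}
The entries lie in $I_{k,n,r}$ by \eqref{eq:delete}. We know that the quadrics
\eqref{eq:straight} generate $I_{k,n,r}$. Those involving only one type of
bracket vanish on the whole Grassmannian. By \eqref{eq:quadric}, the others have
the form $\pm F_s(C,D,B)$ with $s>r+|B|$. For $b\notin B$, we have the
identities
\begin{align*}
F_s(C,D,B\cup\{b\})\,&=\,F_s(C,D,B)-F_{s-1}(Cb,Db,B),\\
s\cdot F_s(C,D,\emptyset)\,&=\,\textstyle\sum_{c=1}^nF_{s-1}(Cc,Dc,\emptyset).
\end{align*}
The first removes the terms with $b\in L$, and the second lists each $L$ once
for each of its elements. No signs appear, because the same permutation is
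applied in both brackets. The first identity reduces us to $B=\emptyset$ while
preserving the inequality $s>r+|B|$. The second then lowers $s$ to $r+1$. Hence
each of our bilinear generators is a linear combination of entries of $PQ^T$.
\end{proof}

\end{document}
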